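\documentclass[reqno]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem*{sclaim}{Claim}
\newtheorem*{thmG}{Gillibert's Theorem}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\set}[1]{\{#1\}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\two}{\mathbf{2}}
\newcommand{\kk}{\Bbbk}
\newcommand{\VV}{\mathbb{V}}
\newcommand{\eps}{\varepsilon}
\newcommand{\res}{\mathbin{\restriction}}
\newcommand{\dual}[1]{{#1}^{\mathrm{d}}}
\DeclareMathOperator{\Con}{Con}
\DeclareMathOperator{\Var}{\mathbf{Var}}
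\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\card}{card}
\DeclareMathOperator{\crita}{crit}
\newcommand{\Conc}{\Con_{\mathrm{c}}}
\newcommand{\crit}[2]{\crita({#1};{#2})}

\begin{document}

\title[Critical points beyond prime intervals]
{Critical points between varieties of lattices beyond prime intervals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\cV$ and $\cW$ be varieties of lattices such that $\cV$ lies neither
in $\cW$ nor in its dual. Gillibert proved that if all simple members of
$\cW$ have prime intervals, then some lattice in $\cV$ with at most
$\aleph_2$ elements has a congruence lattice that does not occur in $\cW$.
He asked whether the hypothesis on $\cW$ is needed. We prove that it is
enough for each simple member of $\cW$ to have a nontrivial interval that
omits some countable poset. We also prove that the hypothesis cannot be
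dropped: every lattice in the variety generated by the pentagon has the
same congruence lattice as some lattice of subspaces of a vector space,
over any prescribed field.
\end{abstract}
\maketitle

\section{Introduction}
\subsection{Background}
For a lattice $L$, let $\Conc L$ be the $(\vee,0)$-semilattice of compact
elements of the congruence lattice $\Con L$. For a variety $\cV$, let
$\Conc\cV$ be the class of all semilattices isomorphic to $\Conc L$ for
some $L\in\cV$. The \emph{critical point} $\crit{\cV}{\cW}$ is the least
cardinality of a member of $\Conc\cV$ outside $\Conc\cW$, and it is
$\infty$ if there is no such member (see \cite{TW,G1}).

A lattice and its dual have the same congruences. So
$\crit{\cV}{\cW}=\infty$ whenever $\cV$ is contained in $\cW$ or in the
dual variety $\dual{\cW}$. The main result of \cite{G3} is a converse.

\begin{thmG}
Let $\cV$ and $\cW$ be varieties of lattices, and suppose that all simple
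members of $\cW$ have prime intervals. Then $\crit{\cV}{\cW}\le\aleph_2$,
or $\cV\subseteq\cW$, or $\cV\subseteq\dual{\cW}$.
\end{thmG}

The bound $\aleph_2$ is attained, by results of Plo\v s\v cica
\cite{P1,P2} and Gillibert \cite{G2}. Gillibert later obtained the same
bound for finite similarity types in a setting that goes beyond lattices,
that of strongly congruence-proper varieties \cite{G4}. The simple members
of those varieties are finite, so that work does not weaken the hypothesis
above. Three questions are left open in \cite[Section~6]{G3}.
\begin{itemize}
\item[(1)] Does Gillibert's Theorem hold with no hypothesis on $\cW$?
\item[(2)] Does $\Conc\cV\subseteq\Conc\cW$ always imply that
$\cV\subseteq\cW$ or $\cV\subseteq\dual{\cW}$?
\item[(3)] Does $\Conc\cN_5\subseteq\Conc\cM$ hold? Here $\cN_5$ is the
variety generated by the pentagon and $\cM$ is the variety of modular
lattices.
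\end{itemize}

We first weaken the hypothesis. Call a poset \emph{universal} if every
countable poset has an order-embedding into it.

\begin{thmA}
Let $\cV$ and $\cW$ be varieties of lattices, and suppose that every
simple member of $\cW$ has a nontrivial interval that is not universal.
Then $\crit{\cV}{\cW}\le\aleph_2$, or $\cV\subseteq\cW$, or
$\cV\subseteq\dual{\cW}$.
\end{thmA}

A prime interval is a nontrivial interval that omits the three-element
chain. In Theorem~A any countable poset can take the place of that chain,
and the poset may depend on the simple lattice. The theorem covers, for
instance, every variety generated by lattices of bounded breadth. Such a
variety may have simple members without prime intervals
(Example~\ref{Ex}).

Our second result shows that some hypothesis has to remain.

\begin{thmB}
Let $\kk$ be a field. For every lattice $L\in\cN_5$ there is a lattice $B$
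of subspaces of a $\kk$-vector space such that $\Con B\cong\Con L$.
\end{thmB}

Thus $\crit{\cN_5}{\cM}=\infty$, although $\cN_5$ is not contained in
$\cM=\dual{\cM}$. The answer to (3) is yes, and the answers to (1) and (2)
are no.

Theorem~B puts no bound on the size of $L$. Up to cardinality $\aleph_1$,
every distributive $(\vee,0)$-semilattice is represented by a sectionally
complemented modular lattice, by Wehrung \cite{W2}. In larger
cardinalities two obstructions were known. By R\r{u}\v{z}i\v{c}ka,
T\r{u}ma, and Wehrung \cite{RTW}, if $L$ is free in $\cN_5$ on at least
$\aleph_2$ generators, then $B$ cannot have permutable congruences. By
\cite[Section~5]{G3}, the assignment $L\mapsto B$ cannot be a functor
preserving $\Conc$. Our construction has neither property.

\subsection{Contents of the paper}
Section~\ref{S:Chains} proves Theorem~A. Suppose that a lattice $B$ has
the same congruence lattice as a free bounded lattice. Each free generator
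gives a chain in $B$ whose steps alternate between two congruences. We
minimize the length of these chains. If the minimum is $2$, we have the
\emph{congruence chains} of \cite{G3}, and they allow us to copy finite
parts of any member of $\cV$ into quotients of $B$ or of its dual. If the
minimum is larger, the chains cut every interval of a simple quotient of
$B$, which makes these intervals universal. The use of congruence chains,
and the idea of copying a lattice by looking at two chains at a time, come
from \cite{G3}. The use of free sets in such problems goes back to Wehrung
\cite{W1}. We do not need the gamps and condensates of \cite{G3}.

The remaining sections prove Theorem~B. In Section~\ref{S:Frame} we
represent each element of the pentagon by a flag of subspaces, rather than
by one subspace. The flags split simultaneously over every proper
sublattice of the pentagon. The construction combines a four-dimensional
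example with an Eilenberg swindle. Making an interval of a modular lattice
projective to a proper part of itself is a device that Schmidt used in
\cite{S}. In Section~\ref{S:Models} we adjoin linear injections between
definable subquotients, while keeping the splittings. The language of
positive primitive formulas and pairs is borrowed from the model theory of
modules \cite{Prest}. In Section~\ref{S:Modular} we take for $B$ a lattice
of definable subspaces. The injections ensure that it has no unwanted
congruences.

\section{Basic concepts}\label{S:Basic}

We write $\two=\set{0,1}$. The congruence of a lattice $L$ generated by a
pair $(x,y)$, or by a set $\theta$ of pairs, is denoted by $\Theta_L(x,y)$,
or $\Theta_L(\theta)$. The variety generated by $L$ is $\Var L$. An
interval is \emph{nontrivial} if it has at least two elements, and simple
lattices are nontrivial by convention.

We use the following standard facts. The lattice $\Con L$ is distributive,
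and it is isomorphic to the ideal lattice of $\Conc L$. If $u\le v$ and
$(u,v)\in\theta\vee\theta'$, then there is a finite chain from $u$ to $v$
each step of which lies in $\theta$ or in $\theta'$. If $u<v$ and $s<t$ in
a simple lattice, then some unary polynomial $\pi$ satisfies
$s\le\pi(u)<\pi(v)\le t$. Every nontrivial variety of lattices is closed
under adjoining a new zero and a new unit. By J\'onsson's Lemma \cite{J},
a subdirectly irreducible member of the variety generated by a class of
lattices is a quotient of a sublattice of an ultraproduct of members of
that class.

From set theory we need the $\Delta$-system lemma and the following result
of Hajnal and M\'at\'e \cite{HM}. See also \cite[Theorem~46.2]{EHMR} and
the discussion in \cite{GW}.

\begin{theorem}\label{T:HM}
Let $\Phi$ assign a finite subset of $\omega_2$ to each two-element subset
of $\omega_2$. For every integer $m>2$ there is an $m$-element set
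$I\subseteq\omega_2$ such that $\Phi(\set{i,j})\cap I\subseteq\set{i,j}$
for all distinct $i,j\in I$.
\end{theorem}

\section{Congruence chains and universal intervals}\label{S:Chains}

Throughout this section $\cV$ is a nontrivial variety of lattices, and $F$
is the free bounded lattice in $\cV$ on a set $\Omega$ of cardinality
$\aleph_2$. We fix a lattice $B$ and an isomorphism
$\mu\colon\Con B\to\Con F$.

A \emph{coloring} is a map $f$ from $\Omega$ to a bounded member of $\cV$.
We identify it with its extension to a $0,1$-homomorphism on $F$, and we
denote by $\equiv_f$ the congruence $\mu^{-1}(\ker f)$ of $B$. If
$p\colon\Omega\to\two$, then $B/{\equiv_p}$ is simple.

A finite set $S\subseteq\Omega$ \emph{supports} a pair $(s,t)\in B^2$ if
the compact congruence $\mu\Theta_B(s,t)$ is generated by pairs from the
bounded sublattice of $F$ generated by $S$. Every pair has a support.

\begin{lemma}\label{L:local}
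Let $S$ support $(s,t)$, and let $f$ be a coloring.
\begin{enumerate}
\item Whether $s\equiv_f t$ depends only on $f\res S$.
\item Suppose that $f(S)$ lies in a distributive $0,1$-sublattice $D$. For
each $0,1$-homomorphism $h\colon D\to\two$, let $q_h\colon\Omega\to\two$
agree with $h\circ f$ on $S$. Then $s\equiv_f t$ if and only if
$s\equiv_{q_h}t$ for all $h$.
\end{enumerate}
\end{lemma}

\begin{proof}
The relation $s\equiv_f t$ says that $f$ identifies the two components of
each generating pair. This gives (1). It also gives (2), because the maps
$h$ separate the points of $D$.
\end{proof}

For $p\colon\Omega\to\two$, $\xi\in\Omega$, and an integer $\eps$, let
$p[\xi,\eps]$ be the coloring that takes the value $\eps$ modulo $2$ at
$\xi$ and agrees with $p$ elsewhere.

\begin{definition}
A \emph{$(p,\xi)$-chain} from $u$ to $v$, of \emph{length} $n$ and
\emph{parity} $\eps\in\two$, is a sequence $u=z_0\le z_1\le\dots\le z_n=v$
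in $B$ such that $z_i\equiv_{p[\xi,\eps+i]}z_{i+1}$ for all $i<n$.
\end{definition}

Such a chain exists whenever $u\le v$. Indeed,
$\Theta_F(0,\xi)\vee\Theta_F(\xi,1)$ is the largest congruence of $F$, and
repeating terms makes the steps alternate.

The next lemma is our way of recognizing universal intervals.

\begin{lemma}\label{L:universal}
Let $K$ be a nontrivial bounded lattice. Suppose that for every finite set
of pairs $(s,t)\in K^2$ with $s\nleq t$ there is $g\in K$ such that
$s\wedge g\nleq t$ and $s\nleq t\vee g$ for all these pairs. Then $K$ is
universal.
\end{lemma}

\begin{proof}
Call two subsets $X,Y$ of a poset \emph{separated} if no element of $X$ is
below or equal to an element of $Y$. Given a countable poset, we define an
isotone map $\varphi$ into $K$ one element at a time, so that
\[
 \bigwedge\varphi(X)\nleq\bigvee\varphi(Y)
 \quad\text{for all separated subsets $X,Y$ of the domain of $\varphi$.}
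\]
This holds at the start because $1\nleq0$. Applied to singletons, it shows
that $\varphi$ is an order-embedding.

Let $x$ be the next element. Let $X_0$ be the set of earlier elements above
$x$, and $Y_0$ the set of those below $x$. Choose $g$ for all the pairs
$(\bigwedge\varphi(X),\bigvee\varphi(Y))$ obtained so far, and put
\[
 \varphi(x)=\bigvee\varphi(Y_0)\vee\Bigl(g\wedge\bigwedge\varphi(X_0)\Bigr).
\]
The map remains isotone. Let $X,Y$ be sets of earlier elements. If
$X\cup\set{x}$ and $Y$ are separated, then so are $X\cup X_0$ and $Y$, and
\[
 \varphi(x)\wedge\bigwedge\varphi(X)\ge
 g\wedge\bigwedge\varphi(X\cup X_0)\nleq\bigvee\varphi(Y).
\]
If $X$ and $Y\cup\set{x}$ are separated, then so are $X$ and $Y\cup Y_0$,
and we use in the same way the inequality
$\varphi(x)\vee\bigvee\varphi(Y)\le g\vee\bigvee\varphi(Y\cup Y_0)$.
\end{proof}

\begin{lemma}\label{L:alternative}
At least one of the following statements holds.
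\begin{enumerate}
\item The lattice $B$ has a simple quotient all of whose nontrivial
intervals are universal.
\item After possibly replacing $B$ by its dual, there are a coloring
$p\colon\Omega\to\two$, a set $\Omega_1\subseteq\Omega$ of cardinality
$\aleph_2$, elements $u<v$ of $B$, and elements $z_\xi\in B$ for
$\xi\in\Omega_1$, with the following property. If $q\colon\Omega\to\two$
agrees with $p$ outside $\Omega_1$, then $u\not\equiv_q v$ and, for each
$\xi\in\Omega_1$,
\[
 z_\xi\equiv_q u\ \text{ if }q(\xi)=0,\qquad
 z_\xi\equiv_q v\ \text{ if }q(\xi)=1.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $n$ be the least integer for which there are $p\colon\Omega\to\two$
and $u\le v$ in $B$ such that $u\not\equiv_p v$ and, for $\aleph_2$ many
$\xi$, there is a $(p,\xi)$-chain of length $n$ from $u$ to $v$. Such an
integer exists by the pigeonhole principle. Fix $p,u,v$ for this $n$, and
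a support $S$ of $(u,v)$. If $\xi\notin S$, then $u$ and $v$ are distinct
modulo both $p[\xi,0]$ and $p[\xi,1]$. Hence $n\ge2$.

Choose a set $\Omega_1$ of cardinality $\aleph_2$ and, for
$\xi\in\Omega_1$, $(p,\xi)$-chains $(z_i^\xi)_{i\le n}$ from $u$ to $v$,
all of the same parity $\eps$. Let $S_\xi$ be a finite set that contains
$\xi$ and supports each step of the chain of index $\xi$. By the
$\Delta$-system lemma we may shrink $\Omega_1$, keeping its cardinality,
so that $S\cap\Omega_1=\varnothing$ and $S_\xi\cap\Omega_1=\set{\xi}$ for
all $\xi\in\Omega_1$. By Lemma~\ref{L:local}(1), whenever
$q\colon\Omega\to\two$ agrees with $p$ outside $\Omega_1$, we have
$u\not\equiv_q v$, and each $(z^\xi_i)_{i\le n}$ is a $(q,\xi)$-chain of
parity $\eps$.

If $n=2$, then (2) holds with $z_\xi=z_1^\xi$. When $\eps=1$ we dualize
$B$ and exchange $u$ and $v$.

Assume now that $n\ge3$. Let $q$ take the value $1-\eps$ on $\Omega_1$ and
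agree with $p$ elsewhere. Thus $q=q[\xi,\eps+1]$ for all $\xi\in\Omega_1$.

\begin{sclaim}
Let $\pi$ be a unary polynomial of $B$ with $\pi(u)\not\equiv_q\pi(v)$.
For all but at most $\aleph_1$ elements $\xi\in\Omega_1$, the element
$\pi(z_1^\xi)$ is congruent modulo $\equiv_q$ to neither $\pi(u)$ nor
$\pi(v)$.
\end{sclaim}

Indeed, $\pi$ is isotone and preserves congruences. If
$\pi(z^\xi_1)\equiv_q\pi(u)$, then
$\pi(u)\le\pi(z_2^\xi)\le\dots\le\pi(z_n^\xi)$ is a $(q,\xi)$-chain of
length $n-1$ and parity $1-\eps$. If $\pi(z_1^\xi)\equiv_q\pi(v)$, then
$\pi(u)\le\pi(z_1^\xi)\le\pi(v)$ is a $(q,\xi)$-chain of length $2$. By the
minimality of $n$, neither case occurs for $\aleph_2$ many $\xi$. This
proves the Claim.

We now work in the simple lattice $B/{\equiv_q}$, whose polynomials are
induced by those of $B$. Every nontrivial interval contains a nontrivial
interval of the form $K=[\pi(u),\pi(v)]$. Put $g_\xi=\pi(z_1^\xi)\in K$.
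Let $s\nleq t$ in $K$. The polynomial $(\pi(x)\wedge s)\vee t$ sends $u$ to
$t$ and $v$ to $s\vee t\neq t$. The polynomial $(\pi(x)\vee t)\wedge s$
sends $u$ to $s\wedge t\ne s$ and $v$ to $s$. By the Claim,
$s\wedge g_\xi\nleq t$ and $s\nleq t\vee g_\xi$ for all but at most
$\aleph_1$ indices $\xi$. So Lemma~\ref{L:universal} applies to $K$, and
(1) holds.
\end{proof}

\begin{lemma}\label{L:embedding}
If the data in Lemma~\textup{\ref{L:alternative}(2)} exist in $B$, then
$\cV\subseteq\Var B$.
\end{lemma}

\begin{proof}
Let $L\in\cV$ be bounded, and let $K$ be a finite subset of $L$ with at
least two elements. We shall find a one-to-one map from $K$ into a
quotient of $B$ that preserves those binary meets and joins of $L$ that
lie in $K$. This is enough. Indeed, an identity that fails in $\cV$ fails
in a finitely generated, hence bounded, lattice $L\in\cV$, and we can take
for $K$ the set of values of its subterms.

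Choose pairwise distinct elements $\xi_i,\eta_i\in\Omega_1$, for
$i<\omega_2$. For $i\ne j$ put $G_{ij}=\set{\xi_i,\eta_i,\xi_j,\eta_j}$.
A \emph{short term} over $G_{ij}$ is a term $\zeta$, $\zeta\wedge\zeta'$,
or $\zeta\vee\zeta'$ with $\zeta,\zeta'\in G_{ij}$. For such a term
$\sigma$, let $\sigma(z)\in B$ be its value under $\zeta\mapsto z_\zeta$.
Choose a finite set $S_{ij}=S_{ji}\supseteq G_{ij}$ that supports
$(\sigma(z),\tau(z))$ for all short terms $\sigma,\tau$ over $G_{ij}$.
Apply Theorem~\ref{T:HM} to
\[
 \Phi(\set{i,j})=\set{k<\omega_2\mid \xi_k\in S_{ij}\text{ or }\eta_k\in S_{ij}}.
\]
We obtain a set $I$ of cardinality $(\card K)^2$, which we enumerate as
$(i(x,y))_{x,y\in K}$. Define $f\colon\Omega\to L$ by $f(\xi_{i(x,y)})=x$,
$f(\eta_{i(x,y)})=y$, and $f=p$ elsewhere.

Let $i\ne j$ in $I$, and suppose that $f(G_{ij})$ lies in a distributive
$0,1$-sublattice $D$ of $L$. We claim that, for short terms over $G_{ij}$,
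\begin{equation}\label{E:short}
 \sigma(z)\equiv_f\tau(z)\quad\Longleftrightarrow\quad f(\sigma)=f(\tau).
\end{equation}
By the choice of $I$, the map $f$ agrees with $p$ on
$S_{ij}\setminus G_{ij}$. For a $0,1$-homomorphism $h\colon D\to\two$, let
$q_h$ equal $h\circ f$ on $G_{ij}$ and $p$ elsewhere. Then $q_h$ agrees
with $h\circ f$ on $S_{ij}$, and with $p$ outside $\Omega_1$. Modulo
$\equiv_{q_h}$, the element $\sigma(z)$ therefore equals $u$ if
$hf(\sigma)=0$ and $v$ if $hf(\sigma)=1$, while $u$ and $v$ are distinct.
So $\sigma(z)\equiv_{q_h}\tau(z)$ if and only if $hf(\sigma)=hf(\tau)$.
Now \eqref{E:short} follows from Lemma~\ref{L:local}(2).

For $x\in K$, let $e(x)$ be the class of $z_{\xi_{i(x,x)}}$ in
$B/{\equiv_f}$. Let $x\neq y$ in $K$ and put $i=i(x,y)$. The
$0,1$-sublattice generated by $x$ and $y$ is distributive. By
\eqref{E:short} with $j=i(x,x)$ and with $j=i(y,y)$, the classes of
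$z_{\xi_i}$ and $z_{\eta_i}$ are $e(x)$ and $e(y)$, and they are distinct.
If $x\wedge y\in K$, then \eqref{E:short} with $j=i(x\wedge y,x\wedge y)$
gives $e(x)\wedge e(y)=e(x\wedge y)$. Joins are treated in the same way.
\end{proof}

Lemmas~\ref{L:alternative} and~\ref{L:embedding} give a statement with no
hypothesis on $B$.

\begin{theorem}\label{T:structure}
Let $\cV$ be a nontrivial variety of lattices, and let $F$ be the free
bounded lattice in $\cV$ on $\aleph_2$ generators. If $B$ is a lattice with
$\Conc B\cong\Conc F$, then $\cV\subseteq\Var B$, or
$\cV\subseteq\Var\dual{B}$, or $B$ has a simple quotient all of whose
nontrivial intervals are universal.
\end{theorem}

\begin{proof}[Proof of Theorem A]
Suppose that $\cV$ is contained in neither $\cW$ nor $\dual{\cW}$. By
Theorem~\ref{T:structure}, the semilattice $\Conc F$ is not in $\Conc\cW$.
It has at most $\aleph_2$ elements.
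\end{proof}

A lattice has \emph{breadth at most $m$} if, among any $m+1$ of its
elements, one is below the join of the others.

\begin{corollary}\label{C:breadth}
Let $\cW$ be generated by lattices of breadth at most $m$, for some
positive integer $m$. For every variety $\cV$ of lattices, either
$\crit{\cV}{\cW}\le\aleph_2$ or $\cV$ is contained in one of $\cW$,
$\dual{\cW}$.
\end{corollary}

\begin{proof}
Having breadth at most $m$ is a positive universal condition. By
J\'onsson's Lemma it holds in every simple member of $\cW$. A lattice
satisfying it has no subposet isomorphic to $\two^{m+1}$.
\end{proof}

\begin{example}\label{Ex}
Let $K$ be a finite simple lattice of breadth at most $2$, and let $[a,b]$
be a prime interval of $K$. Turn $[a,b]$ into a diamond by inserting three
doubly irreducible elements. The result is a lattice that contains $K$ as
a sublattice. It is simple, because collapsing any prime interval
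collapses two elements of $K$. For a new element $c$ and $x\in K$, either
$x\le a$ or $c\vee x=b\vee x$, and it follows that the breadth is still at
most $2$. Start with $\two$ and iterate, so that every prime interval is
eventually treated. The union is a simple lattice of breadth $2$ with no
prime interval. Corollary~\ref{C:breadth} applies to the variety that it
generates, whereas Gillibert's Theorem does not.
\end{example}

\section{Flags for the pentagon}\label{S:Frame}

From now on, vector spaces and tensor products are taken over a fixed
field $\kk$. A \emph{flag} in a vector space $V$ is a sequence of subspaces
$0=Z_0\subseteq Z_1\subseteq\dots\subseteq Z_{16}=V$, with repetitions
allowed. It is \emph{adapted} to an endomorphism $e$ if
\[
 (1-e)Z_i\subseteq Z_{i-1}\ \text{ for odd }i,\qquad
 eZ_i\subseteq Z_{i-1}\ \text{ for even }i>0.
\]
In that case each $Z_i$ is invariant under $e$. A flag has \emph{color}
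$\eps\in\two$ if it is adapted to the scalar $\eps$. So $Z_i=Z_{i-1}$ for
all odd $i$ in color $0$, and for all even $i>0$ in color $1$.

\begin{lemma}\label{L:idempotents}
If $e,e'$ are idempotent endomorphisms of $V$ and $(e-e')^8=0$, then some
flag is adapted to both.
\end{lemma}

\begin{proof}
Put $\nu=e-e'$. As $e\nu=\nu(1-e')$ and $e'\nu=\nu(1-e)$, the subspaces
$Z_{2j}=\nu^{8-j}V$ are invariant under $e$ and $e'$. These two maps agree
on $Z_{2j+2}/Z_{2j}$. Put $Z_{2j+1}=Z_{2j}+eZ_{2j+2}$.
\end{proof}

The following lemma joins two idempotents $\alpha<\beta$ by three
nilpotent steps. Conditions (3) and (4) will allow us to put arbitrary
flags on the difference $\beta-\alpha$.

\begin{lemma}\label{L:frame}
There are a vector space $K$, idempotent endomorphisms
$\alpha,\beta,\alpha',\beta'$ of $K$, a vector $w$, and a linear form
$\lambda$ with $\lambda(w)=1$, such that:
\begin{enumerate}
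\item $\alpha w=0$, $\lambda\alpha=0$, and $\beta v=\alpha v+\lambda(v)w$
for all $v\in K$;
\item $(\alpha-\alpha')^8=(\alpha'-\beta')^8=(\beta'-\beta)^8=0$;
\item $\lambda\alpha'=0$ and $\alpha\alpha'w=\alpha'w$;
\item $\beta'w=w$ and $\lambda\beta'\beta=\lambda$.
\end{enumerate}
\end{lemma}

\begin{proof}
On a space with basis $w,x,y,u$, define four idempotents by the table
\[
\begin{array}{c|cccc}
 & w & x & y & u\\ \hline
 \alpha_0 & 0 & x & 0 & u\\
 \beta_0 & w & x & 0 & 0\\
 \alpha_0' & x & x & 0 & u-y\\
 \beta_0' & w & x+u & w-x-u & 0
\end{array}
\]
We have $(\alpha_0'-\alpha_0)^2=0$ and $(\beta'_0-\beta_0)^3=0$. Also
$(\beta_0'-\alpha_0')^4=0$, since $\beta_0'-\alpha_0'$ acts on a basis by
\[
 x\mapsto u\mapsto y-u\mapsto w-x-y\mapsto0.
\]
The vector $u$ prevents (1) from holding, and we remove this defect by an
infinite shift.

Let $K_1$ and $K_2$ be direct sums of countably many copies of this space,
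with bases $(w_i,x_i,y_i,u_i)_{i<\omega}$ and
$(\bar w_i,\bar x_i,\bar y_i,\bar u_i)_{i<\omega}$. The four idempotents act
on $K=K_1\oplus K_2$ componentwise. Define $t\colon K\to K$ by $tK_2=0$ and
\[
 tw_0=0,\quad tw_{i+1}=\bar u_i,\quad tu_i=\bar w_i,\quad
 tx_i=\bar x_i,\quad ty_i=\bar y_i.
\]
Then $t\alpha_0=\beta_0t$ and $t\beta_0=\alpha_0t$. The map $g=1+t$ is
invertible, because $t^2=0$. Write $w=w_0$, and let $\lambda$ and $\eta$ be
the coordinate forms of $w_0$ and $y_0$. Put $K^-=K_1\cap\ker\lambda$. As
$t$ maps $K^-$ bijectively onto $K_2$, we have
\[
 K=\kk w\oplus K^-\oplus gK^-,\qquad \ker\lambda=K^-\oplus gK^-.
\]
Let $\alpha$ act as $0$ on $\kk w$, as $\beta_0$ on $K^-$, and as
$g\alpha_0g^{-1}$ on $gK^-$. Define $\beta$ by the formula in (1), and put
$\alpha'=g\alpha'_0g^{-1}$ and $\beta'=\beta_0'$. These four maps are
idempotent, and (1) holds.

For (2), we show in each case that the difference has an invariant
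subspace such that its fourth power vanishes on that subspace and on the
quotient.
\begin{itemize}
\item On $gK_1$, the maps $\alpha,\alpha'$ are the conjugates of
$\alpha_0,\alpha'_0$ by $g$. Identify $K/gK_1$ with $K_2$. There $\alpha'$
acts as $\alpha_0'$. For $v\in K^-$ we have $v\equiv-tv$ and
$\alpha v=\beta_0v\equiv-t\beta_0v=-\alpha_0tv$ modulo $gK_1$. So $\alpha$
acts there as $\alpha_0$.
\item On $K_1$, the maps $\beta,\beta'$ are $\beta_0,\beta_0'$. Identify
$K/K_1$ with $K_2$. There $\beta'$ acts as $\beta'_0$. For $v\in K^-$ we
have $gv\equiv tv$ and $\beta gv=g\alpha_0v\equiv t\alpha_0v=\beta_0tv$
modulo $K_1$. So $\beta$ acts there as $\beta_0$.
\item On $K_2$ and on $K/K_2$ the map $g$ is the identity, so
$\alpha'-\beta'$ acts as $\alpha_0'-\beta_0'$.
\end{itemize}

Since $\lambda g=\lambda$ and $\lambda\alpha_0'=0$, we have
$\lambda\alpha'=0$. The vector $\alpha'w=gx_0$ is fixed by $\alpha$, which
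gives (3). Finally, $\beta'w=w$ and $\lambda\beta'=\lambda+\eta$. From
$\eta\alpha_0=\eta\beta_0=0$ and $\eta g=\eta$ we get $\eta\beta=0$, and
(4) follows.
\end{proof}

Let $H=K\oplus\kk v_1\oplus\kk v_2$. We extend the four idempotents so that
they all fix $v_1$ and annihilate $v_2$, and we put
$\lambda(v_1)=\lambda(v_2)=0$. Conditions (1)--(4) remain true in $H$. Put
\[
 v_0=w,\qquad H_0=\ker\lambda,\qquad H_1=K\oplus\kk v_2,\qquad
 H_2=K\oplus\kk v_1,
\]
so that $H=\kk v_j\oplus H_j$ for each $j<3$.

Let $N=\set{0,a,b,c,1}$ be the pentagon, with $a<b$. Until the end of
Section~\ref{S:Modular}, sublattices of $N$ and of the bounded lattice $L$
fixed below contain $0$ and $1$, and homomorphisms defined on them preserve
$0$ and $1$. The three maximal proper sublattices of $N$ will be called
\emph{contexts}. To a context $C$ and an element $y\in C$ we attach an
idempotent $e_{C,y}$ of $H$, by $e_{C,0}=0$, $e_{C,1}=1$, and
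\[
\begin{array}{lll}
 C_0=\set{0,a,b,1}: & e_{C_0,a}=\alpha, & e_{C_0,b}=\beta;\\
 C_a=\set{0,a,c,1}: & e_{C_a,a}=\alpha', & e_{C_a,c}=1-\alpha';\\
 C_b=\set{0,b,c,1}: & e_{C_b,b}=\beta', & e_{C_b,c}=1-\beta'.
\end{array}
\]
These maps also act on every space $V=H\otimes U$, through the first
factor. For each context $C$, the space $V$ is the direct sum of its
\emph{parts}
\[
 V^{C,h}=\set{v\in V\mid e_{C,y}v=h(y)v\text{ for all }y\in C},
\]
where $h$ ranges over the homomorphisms $C\to\two$. The projections onto
the parts are linear combinations of the $e_{C,y}$.

Put $D_0=C_0$ and $D_1=D_2=N$. Define homomorphisms
$h_j\colon D_j\to\two$ by
\[
 h_0(a,b)=(0,1),\qquad h_1(a,b,c)=(1,1,0),\qquad h_2(a,b,c)=(0,0,1).
\]
Every homomorphism from a sublattice of $N$ to $\two$ is a restriction of
some $h_j$. If a context $C$ is contained in $D_j$, then
$e_{C,y}v_j=h_j(y)v_j$ and $e_{C,y}H_j\subseteq H_j$ for all $y\in C$.

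\begin{definition}
Let $y\in N$. A flag in $H\otimes U$ is a \emph{$y$-flag} if, for every
context $C$ containing $y$, it is adapted to $e_{C,y}$ and invariant under
all $e_{C,y'}$ with $y'\in C$.
\end{definition}

\begin{lemma}\label{L:planting}\hfill
\begin{enumerate}
\item The space $H$ has a $y$-flag for each $y\in N$.
\item Let $j<3$ and $y\in D_j\setminus\set{0,1}$. There is a flag $(S_i)$
in $H_j$ such that
\[
 Z_i=(v_j\otimes M_i)\oplus(S_i\otimes M)
\]
is a $y$-flag in $H\otimes M$ whenever $(M_i)$ is a flag of color $h_j(y)$
in a vector space $M$.
\end{enumerate}
\end{lemma}

\begin{proof}
We begin with (2) for $j=0$. The maps $\alpha$ and $\beta$ agree on $H_0$
and preserve both $\kk w$ and $H_0$. So, once $(Z_i)$ is adapted to one of
them, it is invariant under the other.

Let $y=a$. Both $\alpha$ and $\alpha'$ preserve $H_0$, so
Lemma~\ref{L:idempotents} gives a flag $(T_i)$ in $H_0$ adapted to both.
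Both fix the vector $x=\alpha'w\in H_0$. Hence the flag defined by
$S_i=T_i+\kk x$ for $i>0$ is again adapted to both. Let
$e\in\set{\alpha,\alpha'}$. Then
$e(w\otimes M)\subseteq x\otimes M\subseteq Z_1$. As $M_1=0$ and
$M_i=M_{i-1}$ for odd $i$, it follows that $(Z_i)$ is adapted to $e$.

Let $y=b$. For $v\in H_0$ write $\beta'v=\varphi(v)w+\beta''v$, with
$\beta''v\in H_0$. Since $\beta'$ is idempotent and fixes $w$, the map
$\beta''$ is idempotent and $\varphi\beta''=0$. By
Lemma~\ref{L:frame}(4), $\varphi\beta=0$ on $H_0$. Also
$(\beta-\beta'')^8=0$ on $H_0\cong H/\kk w$. Take a flag $(T_i)$ in $H_0$
adapted to $\beta$ and $\beta''$. Put $S_i=T_i\cap\ker\varphi$ for $i<16$,
and $S_{16}=H_0$. Both maps send $H_0$ into $\ker\varphi$, so $(S_i)$ is
adapted to both. Let $e\in\set{\beta,\beta'}$. Then $ew=w$, the map $e$
acts on $S_{15}$ as $\beta$ or as $\beta''$, and
$eH\subseteq\kk w\oplus S_{15}$. As $M_i=M_{i-1}$ for even $i>0$, and in
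particular $M_{15}=M$, it follows that $(Z_i)$ is adapted to $e$.

Taking $M=\kk$ gives (1) for $y\in\set{a,b}$. For $y=c$, apply
Lemma~\ref{L:idempotents} to $1-\alpha'$ and $1-\beta'$. For
$y\in\set{0,1}$, take a flag of color $y$ whose terms are $0$ or $H$.

Finally, if $j\in\set{1,2}$, then all the idempotents preserve the
decomposition $H=\kk v_j\oplus H_j$. So (2) holds with $(S_i)$ the
projection to $H_j$ of a $y$-flag of $H$.
\end{proof}

\section{Models and their extensions}\label{S:Models}

Fix a nontrivial bounded lattice $L\in\cN_5$. It is the directed union of
its finite sublattices. By J\'onsson's Lemma, the subdirectly irreducible
members of $\cN_5$ are $\two$ and $N$. Hence every congruence of a
sublattice $Q$ of $L$ is an intersection of kernels of homomorphisms
$Q\to N$.

We shall construct a set $\Lambda$ of relation symbols. Each symbol has a
\emph{level}, which is a nonnegative integer, and a \emph{scope}, which is
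a finite sublattice of $L$. For a sublattice $Q$ of $L$, let
$\Lambda_\ell(Q)$ consist of the symbols of level at most $\ell$ whose
scope is contained in $Q$. The symbols of level $0$ are unary symbols
$z_i^x$, for $x\in L$ and $0\le i\le16$. The scope of $z_i^x$ is
$\set{0,x,1}$.

A \emph{$\Lambda_\ell(Q)$-structure} is a vector space $V$ with a subspace
$R^V\subseteq V^m$ for each $m$-ary symbol $R\in\Lambda_\ell(Q)$, such that
the symbols $z^x_i$ give a flag $z^x$ for each $x\in Q$. A \emph{formula} is
an existentially quantified finite conjunction of atomic formulas and
homogeneous linear equations. A formula $\varphi$ with $m$ free variables
defines a subspace $\varphi(V)\subseteq V^m$. Intersections, sums, and
Cartesian products of such subspaces are again defined by formulas.

A \emph{$\Lambda_\ell(Q)$-pair} $X=\varphi/\psi$ consists of two formulas
such that $\psi(V)\subseteq\varphi(V)$ in every
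$\Lambda_\ell(Q)$-structure. We put $X(V)=\varphi(V)/\psi(V)$. The
assignment $V\mapsto X(V)$ commutes with arbitrary direct sums. An
endomorphism of $V$ that preserves the relations occurring in $X$ induces
an endomorphism of $X(V)$. The direct sum of $\varphi/\psi$ and
$\varphi'/\psi'$ is $(\varphi\times\varphi')/(\psi\times\psi')$. The
\emph{code} of a linear map $r\colon X(V)\to X'(V)$, where
$X'=\varphi'/\psi'$, is the subspace
\[
 \set{(s,s')\in\varphi(V)\times\varphi'(V)\mid r(s+\psi(V))=s'+\psi'(V)}.
\]

Each symbol of level $\ell+1$ will have the form $R(\ell,P,X,X')$, where
$P$ is its scope and $X,X'$ are $\Lambda_\ell(P)$-pairs. A structure $V$ is
\emph{admissible} if each such symbol of its language is interpreted by the
code of an injective linear map $X(V)\to X'(V)$. The next two definitions
are made simultaneously, by recursion on $\ell$.

\begin{definition}\label{D:model}
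Let $Q$ be a sublattice of $L$. For a homomorphism $g\colon Q\to\two$, a
\emph{plain $\ell$-model of type $g$} is an admissible
$\Lambda_\ell(Q)$-structure in which each flag $z^x$ has color $g(x)$.

For a homomorphism $f\colon Q\to N$, an \emph{$\ell$-model of type $f$} is
an admissible $\Lambda_\ell(Q)$-structure on a space $V=H\otimes U$ such
that:
\begin{itemize}
\item[(M1)] each $z^x$ is an $f(x)$-flag;
\item[(M2)] if $f$ maps the scope of $R$ into a context $C$, then $R^V$ is
invariant under $e_{C,y}$ for all $y\in C$;
\item[(M3)] if $f$ maps the scope of $R$ into $\set{0,1}$, then
$R^V=H\otimes R^U$ for a subspace $R^U$ of the appropriate power of $U$.
\end{itemize}
\end{definition}

\begin{definition}\label{D:symbols}
Let $P$ be a finite sublattice of $L$, and let $X$ be a
$\Lambda_\ell(P)$-pair. Let $\Supp_{\ell,P}X$ be the set of homomorphisms
$f\colon P\to N$ such that $X(V)\ne0$ for some $\ell$-model $V$ of type
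$f$. We say that $X$ is \emph{pure} over $(\ell,P)$ if there is at most one
$g\colon P\to\two$ such that $X$ is nonzero on some plain $\ell$-model of
type $g$.

The symbols of level $\ell+1$ are the $R(\ell,P,X,X')$ for which both $X$
and $X'$ are finite direct sums of pairs that are pure over $(\ell,P)$, and
$\Supp_{\ell,P}X\subseteq\Supp_{\ell,P}X'$.
\end{definition}

\begin{remark}\label{R:parts}
Reducts of models are models, and so are direct sums of models of the same
type. A direct summand of an admissible structure is admissible. We shall
often use the following two consequences of Definition~\ref{D:model}.
\begin{enumerate}
\item Let $V$ be an $\ell$-model of type $f$, and suppose that $f(P)$ lies
in a context $C$. The $\Lambda_\ell(P)$-reduct of $V$ is the direct sum of
the parts $V^{C,h}$, and $V^{C,h}$ is a plain $\ell$-model of type
$h\circ f\res P$.
\item If $g\colon P\to\two\subseteq N$, then the $\ell$-models of type $g$
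are the structures $H\otimes M$ with $M$ a plain $\ell$-model of type $g$.
So $g\in\Supp_{\ell,P}X$ if and only if $X$ is nonzero on some plain
$\ell$-model of type $g$.
\end{enumerate}
\end{remark}

We need to know that a model can be extended to a larger sublattice, and
that an arbitrary plain model can be placed in any part. The following
notion treats both problems at once.

\begin{definition}
Let $P\subseteq Q$ be sublattices of $L$, with $P$ finite, and let
$f\colon Q\to N$. An \emph{$\ell$-seed} for $f$ over $P$ is a structure
$M=A\otimes U_1$ of one of two kinds:
\begin{enumerate}
\item $A=H$, and $M$ is an $\ell$-model of type $f\res P$. We put $A'=0$.
\item $A=\kk v_j$ for some $j$ with $f(P)\subseteq D_j$, and $M$ is a plain
$\ell$-model of type $h_j\circ f\res P$. We put $A'=H_j$.
\end{enumerate}
An $\ell$-model $V=H\otimes U$ of type $f$ \emph{contains} this seed if
$U=U_1\oplus U_2$ and the $\Lambda_\ell(P)$-reduct of $V$ is the direct sum
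of $M$ and a structure on
\[
 M^\perp=(A'\otimes U_1)\oplus(H\otimes U_2).
\]
\end{definition}

\begin{lemma}\label{L:extension}
The following statements hold for all $\ell$, $P$, $Q$, and $f$ as above.
\begin{enumerate}
\item Every $\ell$-seed for $f$ over $P$ is contained in an $\ell$-model of
type $f$.
\item For every $\ell$-model $V$ of type $f$ there is an $\ell$-model $G$
of type $f$ such that $V\oplus G$ expands to an $(\ell+1)$-model of type
$f$. If $V$ contains the $\Lambda_\ell(P)$-reduct of a given
$(\ell+1)$-seed $M$, then the expansion can be chosen to contain $M$.
\end{enumerate}
\end{lemma}

\begin{proof}
We first prove (1) for $\ell=0$, with $V=H\otimes U_1$. For
$x\in Q\setminus P$, let $z^x$ be the tensor product with $U_1$ of an
$f(x)$-flag of $H$, whose terms we take to be $0$ or $H$ if
$f(x)\in\set{0,1}$. For a seed of the first kind, the other flags are
already given. For a seed of the second kind, identify $M$ with $U_1$ and
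let $x\in P$. If $f(x)\in\set{0,1}$, take the tensor product of $H$ with
the flag $z^x$ of $M$. Otherwise use Lemma~\ref{L:planting}(2).

Statements (1) and (2) at level $\ell$ imply (1) at level $\ell+1$. So it
remains to deduce (2) at level $\ell$ from (1) at level $\ell$, the latter
being assumed for all $P,Q,f$. If no seed is given, we take $M=0$.

\emph{Choice of $G$.} By taking a direct sum of models given by (1), we
find an $\ell$-model $G_0$ of type $f$ with the following properties, for
every symbol $R(\ell,P',X,X')$ with $P'\subseteq Q$.
\begin{itemize}
\item[(G1)] If $f\res P'\in\Supp_{\ell,P'}X'$, then $X'(G_0)\ne0$.
\item[(G2)] If $f(P')$ lies in a context $C$, and $h\colon C\to\two$
satisfies $h\circ f\res P'\in\Supp_{\ell,P'}X'$, then
$X'(G_0^{C,h})\ne0$.
\end{itemize}
For (G1) we use a seed of the first kind over $P'$. For (G2) we write $h$
as a restriction of some $h_j$, and use a seed $v_j\otimes U_1$ of the
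second kind over $P'$ on which $X'$ is nonzero. Such a seed lies in the
part indexed by $(C,h)$.

Let $\kappa$ be an infinite cardinal with $\kappa\ge\dim V+\dim G_0$. Let
$G=H\otimes U_G$ be the direct sum of $\kappa$ copies of $G_0$, and put
$W=V\oplus G=H\otimes(U\oplus U_G)$. Every pair has dimension at most
$\kappa$ on $W$. The nonzero spaces in (G1) and (G2) have dimension
$\kappa$ once $G_0$ is replaced by $G$.

\emph{The new relations.} Let $R=R(\ell,P',X,X')$ with $P'\subseteq Q$. All
decompositions below are decompositions of $\Lambda_\ell(P')$-structures.
If $P'\subseteq P$, put $M'=M$ and $W'=M^\perp\oplus G$. Otherwise put
$M'=0$ and $W'=W$. Then $W=M'\oplus W'$, and $G$ is a direct summand of
$W'$. The seed provides an injection $r_1\colon X(M')\to X'(M')$. We shall
define an injection $r_2\colon X(W')\to X'(W')$ and interpret $R$ by the
code of $r=r_1\oplus r_2$. The expansion will then be admissible and
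contain $M$. Only (M2) and (M3) need to be ensured.

\emph{Case 1: $f(P')=N$.} The conditions (M2) and (M3) are void. If
$X(W')\ne0$, then $f\res P'$ belongs to $\Supp_{\ell,P'}X$, hence to
$\Supp_{\ell,P'}X'$. So $\dim X'(G)=\kappa$ by (G1), and an injection $r_2$
exists.

\emph{Case 2: $f(P')=\set{0,1}$.} By (M3), the $\Lambda_\ell(P')$-reduct of
$W$ is the tensor product of $H$ with a plain model on $U\oplus U_G$.
Suppose that $P'\subseteq P$. The projection of $W$ onto $M$ preserves the
relations, and it is the tensor product of the projections onto $A$ and
onto $U_1$. Hence the plain model is the direct sum of $U_1$ and
$U'=U_2\oplus U_G$. Furthermore, $r_1=\mathrm{id}_A\otimes s_1$ for an
injection $s_1\colon X(U_1)\to X'(U_1)$. If $P'\not\subseteq P$, put
$U'=U\oplus U_G$ and let $s_1$ be the map between zero spaces. If
$X(U')\neq0$, then (G1) gives $\dim X'(U_G)=\kappa$ as in Case~1. So there
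is an injection $s_2\colon X(U')\to X'(U')$. The map
$r=\mathrm{id}_H\otimes(s_1\oplus s_2)$ has the required form
$r_1\oplus r_2$. Its code satisfies (M3), and therefore (M2).

\emph{Case 3: all other cases.} Choose a context $C\supseteq f(P')$, taking
$C=C_0$ whenever possible. If $M'$ is a nonzero seed of the second kind,
then $C\subseteq D_j$. Hence, in all cases, the maps $e_{C,y}$ preserve
$M'$ and $W'$. They commute with $r_1$, by (M2) for a seed of the first
kind, and because they are scalars on a seed of the second kind. The
structure $W'$ is the direct sum of the plain models
$W'_h=W'\cap W^{C,h}$, and $G^{C,h}$ is a direct summand of $W'_h$. If
$X(W'_h)\ne0$, then $h\circ f\res P'$ belongs to $\Supp_{\ell,P'}X$, hence
to $\Supp_{\ell,P'}X'$. So $\dim X'(G^{C,h})=\kappa$ by (G2). Thus, for
every $h$, there is an injection $X(W'_h)\to X'(W'_h)$. Let $r_2$ be the
direct sum of these injections. Then $r$ commutes with all $e_{C,y}$.

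It remains to check (M2) when $f(P')$ lies in a second context $C'$. In
that case $f(P')=\set{0,y,1}$ with $y\in\set{a,b,c}$. As $C'\ne C_0$, the
only nontrivial idempotents attached to $C'$ are $e_{C',y}$ and
$1-e_{C',y}$. So it suffices to show that $e_{C,y}$ and $e_{C',y}$ induce
the same map on $X(W)$, and the same map on $X'(W)$. Let $Y$ be a pure
summand of $X$ or $X'$ with $Y(W)\ne0$. Let $g\colon P'\to\two$ be the
unique type of a plain $\ell$-model on which $Y$ is nonzero, and pick
$x\in P'$ with $f(x)=y$. For either context $C''\in\set{C,C'}$, the space
$Y(W)$ is the direct sum of the $Y(W^{C'',h})$, and such a summand vanishes
unless $h\circ f\res P'=g$. Hence $e_{C'',y}$ acts on $Y(W)$ as the scalar
$g(x)$, which does not depend on $C''$.
\end{proof}

The sets $\Supp_{\ell,P}X$ can now be described by congruences.

\begin{lemma}\label{L:theta}
Let $P$ be a finite sublattice of $L$, and let $X$ be a
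$\Lambda_\ell(P)$-pair. There is a unique congruence $\theta_{\ell,P}(X)$
of $P$ such that, for all $f\colon P\to N$,
\[
 f\notin\Supp_{\ell,P}X\quad\Longleftrightarrow\quad
 \theta_{\ell,P}(X)\subseteq\ker f.
\]
If $Q\supseteq P$ is a finite sublattice, then
$\theta_{\ell,Q}(X)=\Theta_Q(\theta_{\ell,P}(X))$.
\end{lemma}

\begin{proof}
Uniqueness holds because congruences are intersections of kernels. Let $Z$
be the set of homomorphisms $P\to N$ outside $\Supp_{\ell,P}X$, and let
$\theta$ be the intersection of their kernels. Assume that
$\theta\subseteq\ker f$. We must prove that $f\in Z$.

Suppose first that $f(P)$ is $\two$ or $N$. Then $\ker f$ is
meet-irreducible in the finite distributive lattice $\Con P$, so it
contains $\ker f'$ for some $f'\in Z$. Write $f=h\circ f'$, with $h$
defined on $f'(P)$. If $f(P)=N$, then $h$ is an automorphism of $N$, hence
the identity, and $f=f'\in Z$. If $f(P)=\two$, then $h$ is a restriction of
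some $h_j$. Every plain $\ell$-model $M$ of type $f$ is then a seed for
$f'$. By Lemma~\ref{L:extension}(1) it is a direct summand of an
$\ell$-model of type $f'$, so $X(M)=0$. Thus $f\in Z$.

In the remaining case, $f(P)$ lies in a context $C$. By what we just
proved, $h\circ f\in Z$ for all $h\colon C\to\two$. So $X$ vanishes on each
part of each $\ell$-model of type $f$, and $f\in Z$.

Finally, let $f\colon Q\to N$. By taking reducts in one direction, and by
Lemma~\ref{L:extension}(1) in the other, $f\in\Supp_{\ell,Q}X$ if and only
if $f\res P\in\Supp_{\ell,P}X$. This gives the last assertion.
\end{proof}

\section{Modular lattices with prescribed congruences}\label{S:Modular}

We keep the notation of Section~\ref{S:Models}. A \emph{pair} is now a
$\Lambda_\ell(P)$-pair for some $\ell$ and some finite $P$.

\begin{lemma}\label{L:big}
For each $f\colon L\to N$ there is a $\Lambda$-structure $V_f$ whose
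$\Lambda_\ell(L)$-reduct is an $\ell$-model of type $f$ for every $\ell$,
and such that
\[
 X(V_f)\ne0\quad\Longleftrightarrow\quad f\res P\in\Supp_{\ell,P}X
\]
for all $\ell$, all finite $P$, and all $\Lambda_\ell(P)$-pairs $X$.
\end{lemma}

\begin{proof}
Suppose that $f\res P\in\Supp_{\ell,P}X$. Lemma~\ref{L:extension}(1) gives
an $\ell$-model $V^{(\ell)}$ of type $f$ on which $X$ is nonzero. For
$i\ge\ell$, use Lemma~\ref{L:extension}(2) to obtain an $(i+1)$-model
$V^{(i+1)}$ expanding $V^{(i)}\oplus G^{(i)}$. The union of these
structures has $\Lambda_i(L)$-reduct
$V^{(i)}\oplus\bigoplus_{j\ge i}G^{(j)}$, which is an $i$-model. The pair
$X$ is nonzero on this union. Let $V_f$ be the direct sum of these unions,
over all such $(\ell,P,X)$. The converse implication follows by taking
reducts.
\end{proof}

Put $\VV=\bigoplus_fV_f$, where $f$ ranges over all homomorphisms
$L\to N$. This structure is admissible. For a $\Lambda_\ell(P)$-pair $X$,
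put $\delta(X)=\Theta_L(\theta_{\ell,P}(X))\in\Conc L$. By
Lemmas~\ref{L:theta} and~\ref{L:big},
\begin{equation}\label{E:delta}
 \delta(X)\subseteq\ker f\quad\Longleftrightarrow\quad X(V_f)=0,
 \qquad\text{for all }f\colon L\to N.
\end{equation}
So $\delta(X)$ does not depend on $(\ell,P)$, and
$\delta(X\oplus X')=\delta(X)\vee\delta(X')$.

A \emph{grading} of a pair $\varphi/\psi$ is a pair
$\bigoplus_{i<m}\chi_{i+1}/\chi_i$, where the $\chi_i$ are formulas with
$\psi=\chi_0\subseteq\dots\subseteq\chi_m=\varphi$ in all structures. A
pair and its gradings vanish on the same structures.

\begin{lemma}\label{L:delta}\hfill
\begin{enumerate}
\item Every compact congruence of $L$ is of the form $\delta(X)$.
\item If $\delta(X)\subseteq\delta(X')$, then there are gradings $Y$ of $X$
and $Y'$ of $X'$, and an injective linear map $Y(\VV)\to Y'(\VV)$ whose
code is defined by a formula.
\end{enumerate}
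\end{lemma}

\begin{proof}
(1) It suffices to treat $\Theta_L(x,y)$ for $x\le y$. Put
$P=\set{0,x,y,1}$ and
\[
 X=(z_2^x\cap z_1^y)/(z_1^x\cap z_1^y).
\]
This pair vanishes on plain models of type $g$ if $g(x)=1$ or $g(y)=0$. If
$g(x)=0$ and $g(y)=1$, it is nonzero on a one-dimensional plain $0$-model
of type $g$. So $\theta_{0,P}(X)\subseteq\ker g$ if and only if
$g(x)=g(y)$. As $P$ is distributive, $\theta_{0,P}(X)=\Theta_P(x,y)$.

(2) Let both $X$ and $X'$ be $\Lambda_\ell(P)$-pairs. The containment
$\delta(X)\subseteq\delta(X')$ is witnessed in a finite sublattice of $L$.
By Lemma~\ref{L:theta} we may therefore enlarge $P$ so that
$\theta_{\ell,P}(X)\subseteq\theta_{\ell,P}(X')$, that is,
$\Supp_{\ell,P}X\subseteq\Supp_{\ell,P}X'$.

For a $\Lambda_\ell(P)$-pair $\varphi/\psi$ in $m$ variables and $x\in P$,
the formulas $\chi_i=\psi+(\varphi\cap(z_i^x)^m)$ form a chain from $\psi$
to $\varphi$. The step $\chi_i/\chi_{i-1}$ vanishes on plain models of type
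$g$ unless $g(x)\equiv i\pmod 2$. Refining successively for all $x\in P$
gives a chain whose steps are pure over $(\ell,P)$. Let $Y$ and $Y'$ be the
gradings of $X$ and $X'$ obtained in this way. Then $R(\ell,P,Y,Y')$ is a
symbol of $\Lambda$, and it defines the required code.
\end{proof}

\begin{theorem}\label{T:ideal}
For every ideal $J$ of $\Conc L$ there is a lattice $B$ of subspaces of a
$\kk$-vector space such that $\Conc B\cong J$.
\end{theorem}

\begin{proof}
Let $(X_i)_{i\in I}$ list the pairs $X$ with $\delta(X)\in J$, each one
infinitely often. Put
\[
 E_i=X_i(\VV),\qquad E=\bigoplus_{i\in I}E_i,\qquad
 E^f=\bigoplus_{i\in I}X_i(V_f),
\]
so that $E=\bigoplus_fE^f$. Let $I_0\subseteq I$ be finite, and write
$\bigoplus_{i\in I_0}X_i=\varphi/\psi$. A formula $\chi$ between $\psi$ and
$\varphi$ gives a subspace $\chi(\VV)/\psi(\VV)$ of $E$. This subspace can
also be obtained from any finite set containing $I_0$. So these subspaces
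form a lattice $B$ of subspaces of $E$. Each $S\in B$ is the direct sum of
the spaces $S\cap E^f$. Hence $\rho_f\colon S\mapsto S\cap E^f$ is a
lattice homomorphism on $B$.

If $S\subseteq T$ in $B$ are given by formulas $\chi\subseteq\chi'$ over
the same set $I_0$, we say that $Y=\chi'/\chi$ \emph{presents} $[S,T]$.
Every interval of $B$ is presented by some pair. By \eqref{E:delta},
$\delta(Y)\subseteq\delta(\varphi/\psi)\in J$. So there is
$i\in I\setminus I_0$ with $X_i=Y$. For any such $i$, the graph
$\Gamma\subseteq T\oplus E_i$ of the quotient map $T\to T/S=E_i$ belongs to
$B$, and
\[
 \Gamma\cap T=S,\qquad \Gamma\cap E_i=0,\qquad
 \Gamma+T=\Gamma+E_i=T\oplus E_i.
\]
Therefore
\begin{equation}\label{E:present}
 \Theta_B(S,T)=\Theta_B(\Gamma,T\oplus E_i)=\Theta_B(0,E_i).
\end{equation}
Since $X_j$ presents $[0,E_j]$, it follows that the congruence
$\gamma(Y)=\Theta_B(0,E_i)$ does not depend on the choice of $i$ with
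$X_i=Y$. It also follows from \eqref{E:present} that
$\gamma(Y\oplus Y')=\gamma(Y)\vee\gamma(Y')$, that $\gamma$ takes the same
value on a pair and on its gradings, and that every compact congruence of
$B$ is of the form $\gamma(Y)$.

In view of Lemma~\ref{L:delta}(1), it remains to prove that
\[
 \gamma(Y)\subseteq\gamma(Y')\quad\Longleftrightarrow\quad
 \delta(Y)\subseteq\delta(Y')
\]
whenever $\delta(Y),\delta(Y')\in J$. By \eqref{E:delta},
$\gamma(Y)\subseteq\ker\rho_f$ if and only if $\delta(Y)\subseteq\ker f$.
This gives the implication from left to right.

Conversely, assume that $\delta(Y)\subseteq\delta(Y')$. By
Lemma~\ref{L:delta}(2), after passing to gradings, there is an injection
$Y(\VV)\to Y'(\VV)$ whose code is defined by a formula. Choose $i\neq j$
with $X_i=Y$ and $X_j=Y'$. The graph $\Gamma\subseteq E_i\oplus E_j$ of
this injection belongs to $B$. Modulo $\gamma(Y')$ we have $0\equiv E_j$,
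hence $\Gamma\equiv\Gamma+E_j=E_i\oplus E_j$, and hence
$0=\Gamma\cap E_i\equiv E_i$. So $\gamma(Y)\subseteq\gamma(Y')$.
\end{proof}

\begin{proof}[Proof of Theorem B]
Let $L_0\in\cN_5$, and let $L\in\cN_5$ be obtained from $L_0$ by adjoining
a new zero and a new unit. The compact congruences of $L$ for which
$\set{0}$ and $\set{1}$ are classes form an ideal $J$ of $\Conc L$,
isomorphic to $\Conc L_0$. Theorem~\ref{T:ideal} gives a lattice $B$ of
subspaces with $\Conc B\cong\Conc L_0$, whence $\Con B\cong\Con L_0$.
\end{proof}

\begin{corollary}
Let $\cW$ be a variety of modular lattices that contains the subspace
lattices of all vector spaces over some field. Then
$\crit{\cN_5}{\cW}=\infty$, while $\cN_5$ is contained in neither $\cW$ nor
$\dual{\cW}$. In particular, $\Conc\cN_5\subseteq\Conc\cM$.
\end{corollary}

\section{Open problems}

Theorem~B disproves the unrestricted form of Gillibert's Theorem. It does
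not decide the weaker statement that a critical point between two
varieties of lattices is either at most $\aleph_2$ or $\infty$. By
Theorem~A, in any counterexample the second variety has a simple member
all of whose nontrivial intervals are universal.

We also do not know how far Theorem~B extends. Our proof uses the fact that
all proper sublattices of the pentagon are distributive. Is the congruence
lattice of every lattice, or at least of every lattice in a finitely
generated variety, the congruence lattice of a modular lattice? A positive
answer for all lattices would give two distinct self-dual varieties with
the same compact congruence class.

\end{document}
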